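\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{rems*}{Remarks}
\newtheorem*{examples*}{Examples}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathcal H}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[The Lieb--Schultz--Mattis theorem on trees]
{THE LIEB--SCHULTZ--MATTIS THEOREM ON TREES\\
AND THE RANGE OF THE FILLING FACTOR}
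\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the finitely presented symmetry groups for which
the Lieb--Schultz--Mattis theorem holds in infinite volume: they are exactly
the virtually free groups. For such a group, the filling factors of symmetric,
locally unique gapped ground states are the multiples of $1/M$, where $M$ is
the least common multiple of the orders of the finite subgroups. For every
other finitely presented group, all rational numbers occur. The main step is to
show that a spectral gap implies the split property across any finite cut,
whatever the volume growth of the lattice. We then obtain lower bounds on the
ground state degeneracy for all Cayley graphs of large girth, and for a sequence
of closed hyperbolic lattices converging to the hyperbolic plane. No
assumption is made about the gap under flux insertion.
\end{abstract}

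\maketitle

\section*{Introduction}

In this paper, we prove a Lieb--Schultz--Mattis theorem for quantum spin
systems on trees, and more generally for systems whose symmetry group is
virtually free. We also show that its infinite volume form is false for all
other finitely presented groups. When the group has torsion, the permitted
filling factors are {\em fractions} with an explicit denominator.

The theorem of Lieb, Schultz and Mattis \cite{LSM}, as extended in \cite{AL}
and \cite{OYA}, says that a translation invariant spin chain with a conserved
charge can have a unique gapped ground state only if the charge per unit cell,
or {\em filling factor}, is an integer; see \cite{Ta} for the infinite chain.
There have been two main generalizations. The first, due to Oshikawa \cite{Os}
and Hastings \cite{Ha1}, is to finite tori in higher dimensions, cf.\ also
\cite{NS}, \cite{BBDF}. The second, due to Ogata, Tachikawa and Tasaki
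\cite{OT}, \cite{OTT}, is to chains with a discrete symmetry acting
projectively at each site.

Recently Shankar and Maciejko \cite{SM} took up the question of what becomes
of the theorem on hyperbolic lattices. They adapt Oshikawa's argument, and
assume that the gap stays open while flux is threaded through the surface.
Their constraint depends on the abelianization of the finite translation
group, and is empty when that group is perfect. To our knowledge, no rigorous
theorem has been available even for the Bethe lattice, which is the hyperbolic
lattice $\{\infty,z\}$. The classical arguments meet a real obstacle there. On a
tree a slowly varying twist has large energy, and a continuous symmetry can
be broken without closing the gap \cite{LPS}. In fact, on expander graphs the
theorem is false if the gap is only assumed in a sector of fixed charge,
cf.\ section 5.3.

Let $\Gamma$ be a finitely presented group, and let $\Fill(\Gamma)\subset\R$ be
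the set of filling factors of all $\Gamma$-invariant and $U(1)$-invariant,
locally unique gapped ground states of finite range interactions (cf.\ section 1).
Our main result, proved in Theorems \ref{main} and \ref{converse}, is that
$$
\begin{array}{ll}
\Fill(\Gamma)=\dfrac1{M}\,\Z &\quad\text{if $\Gamma$ is virtually free,}\\[3mm]
\Fill(\Gamma)\supset\Q &\quad\text{otherwise,}
\end{array}
$$
where $M$ is the least common multiple of the orders of the finite subgroups
of $\Gamma$. For a free group the filling is therefore an integer. This is a
many-body counterpart of the theorem of Pimsner and Voiculescu \cite{PV} that
projections over the reduced $C^*$-algebra of a free group have integer trace.

In section 2, we prove that a gapped ground state has the split property across
every finite cut of a graph of bounded degree. For chains this is a theorem of
Matsui \cite{Ma}. His proof rests on the area law of Hastings \cite{Ha2}, which
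Abrahamsen \cite{Ab} extended to trees of subquadratic growth. Our proof uses
no entropy estimate. The gap places the ground state projection in the
$C^*$-algebra generated by the von Neumann algebras of the two sides, much as
it places a Fermi projection in a group $C^*$-algebra \cite{BS}. Hyperfiniteness
then identifies this $C^*$-algebra with a spatial tensor product. This use of
compact operators is modelled on Connes' work on injective factors \cite{Co}.

In section 3, we attach an index to each finite cut, as is done for half-chains
in \cite{Ma}, \cite{OTT}, and we compute $\Fill(\Gamma)$ by comparing the
vertices of a tree with its edges. We also treat projective on-site symmetries.
In section 4, we construct states of arbitrary rational filling on groups that
are not virtually free.

In section 5, we turn to periodic boundary conditions. We show that on any
Cayley graph of large girth, a gapped system with filling $a/b$ has a number of
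ground states divisible by $b$. We deduce the same statement for a sequence of
closed hyperbolic lattices with translation groups $SL(2,\mathbb F_p)$ and
injectivity radius tending to infinity. We do not prove it for {\em every}
sequence of closed hyperbolic lattices, and that question remains open.

\section{Preliminaries}

\subsection{Spin systems and the filling factor}
Our reference for this material is \cite{BR}. Let $\Lambda$ be the vertex set of a
connected graph of bounded degree. To each $x\in\Lambda$ we attach a Hilbert
space $\mathfrak h_x$, of uniformly bounded dimension. For $L\subset\Lambda$, let
$\A_L=\bigotimes_{x\in L}B(\mathfrak h_x)$, and let $\A=\A_\Lambda$. An element is
{\em local} if it lies in $\A_Z$ for a finite set $Z$. We say that $L$ has
{\em finite boundary} if only finitely many edges join $L$ to $\Lambda\setminus L$.

A {\em charge} is a family of self-adjoint operators $n_x\in B(\mathfrak h_x)$ with
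integer eigenvalues. It defines an action
$\alpha_\theta=\bigotimes_x\Ad e^{i\theta n_x}$ of $U(1)$ on $\A$.

Now let $\Gamma$ be a finitely generated group acting on the graph, with finite
vertex stabilizers $\Gamma_x$ and finitely many orbits. By {\em translations} we
mean automorphisms $\beta_g$ of $\A$, $g\in\Gamma$, such that
$$
\beta_g(\A_{\{x\}})=\A_{\{gx\}},\qquad \beta_g(n_x)=n_{gx}.
$$
We will not use the relation $\beta_g\beta_h=\beta_{gh}$, and magnetic
translations are allowed. A state $\omega$ is {\em symmetric} if it is invariant under all
$\alpha_\theta$ and $\beta_g$. Its {\em filling factor} is
$$
\nu(\omega)=\sum_{x\in\Gamma\backslash\Lambda}\frac{\omega(n_x)}{|\Gamma_x|}.
$$
When $\Lambda=\Gamma$ is a Cayley graph, this is the charge per site.

\subsection{Gapped ground states}
An {\em interaction} is a family of self-adjoint operators $\Phi(Z)\in\A_Z$,
uniformly bounded in norm, which vanish when the diameter of $Z$ exceeds some
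constant. For local $A$ we write $[H_\Phi,A]=\sum_Z[\Phi(Z),A]$. The derivation
$i[H_\Phi,\cdot\,]$ generates a dynamics $\tau_t$ of $\A$, and the local elements form
a core for the generator \cite[Theorem 6.2.4]{BR}.

\begin{defn*}
A state $\omega$ is a {\em gapped ground state} if there are an interaction $\Phi$ and a
constant $\gamma>0$ such that, for all local $A$,
\begin{equation}\label{gap}
\omega(A^*[H_\Phi,A])\ \ge\ \gamma\,\bigl(\omega(A^*A)-|\omega(A)|^2\bigr).
\end{equation}
We denote by $\Fill(\Gamma)$ the set of filling factors of symmetric gapped ground
states, for all choices of the data in section 1.1.
\end{defn*}

These are the locally unique gapped ground states of \cite{Ta}. Every limit of
unique, uniformly gapped ground states of finite systems is of this kind.

Let $(\pi,\HH,\Omega)$ be the GNS representation of such a state, and let $P$ be
the projection onto $\C\Omega$. By \cite[Proposition 5.3.19]{BR}, the dynamics is
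implemented by a group $e^{itH}\in\pi(\A)''$ with $H\ge0$ and $H\Omega=0$. The
vectors $\pi(A)\Omega$ with $A$ local form a core for $H$, so \eqref{gap} gives
\begin{equation}\label{gap2}
H\ge\gamma(1-P).
\end{equation}
Hence $P\in\pi(\A)''$. Since $\Omega$ is cyclic, $\pi$ is irreducible. For
$L\subset\Lambda$ we put $\M_L=\pi(\A_L)''$. This is a hyperfinite von Neumann
algebra. It is a factor, because its centre commutes with $\pi(\A)$.

\subsection{Two theorems on von Neumann algebras}

\begin{prop}[Borchers--Arveson, {\cite[Theorem 3.2.46]{BR}}]\label{BA}
Let $\M\subset B(\HH)$ be a von Neumann algebra, and let $K$ be a self-adjoint operator
which is bounded below and satisfies $e^{itK}\M e^{-itK}=\M$ for all $t$. Then there is a
self-adjoint $K'\ge0$ such that $e^{itK'}\in\M$ and $\Ad e^{itK'}=\Ad e^{itK}$ on $\M$
for all $t$.
\end{prop}

\begin{prop}[Effros--Lance \cite{EL}, Connes \cite{Co}]\label{ELC}
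Let $\M$ be a hyperfinite factor on a separable Hilbert space $\HH$. Then for
$a_i\in\M$ and $b_i\in\M'$ one has
$$
\Bigl\|\sum_{i=1}^k a_ib_i\Bigr\|_{B(\HH)}=\Bigl\|\sum_{i=1}^k a_i\otimes b_i\Bigr\|_{B(\HH\otimes\HH)}.
$$
\end{prop}

\subsection{Virtually free groups}
By \cite{KPS}, a finitely generated group $\Gamma$ is virtually free if and only if it acts
on a tree without inversions, with finite stabilizers and with finite quotient.
Such a tree is locally finite, and every finite subgroup of $\Gamma$ fixes a vertex.
In particular, the least common multiple $M=M(\Gamma)$ of the orders of the finite
subgroups is finite.

By the theorems of Stallings \cite{St} and Dunwoody \cite{Du}, a finitely presented
group is the fundamental group of a finite graph of groups with finite edge
groups, whose vertex groups are finitely presented and have at most one end. If
the group is not virtually free, some vertex group is infinite. It therefore contains a
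finitely presented subgroup with exactly one end.

\section{The split property across a finite cut}

No symmetry is assumed in this section.

\begin{thm}\label{split}
Let $\omega$ be a gapped ground state on a connected graph $\Lambda$ of bounded degree,
and let $L\subset\Lambda$ have finite boundary. Then $\M_L$ is a factor of type I.
\end{thm}

\begin{proof}
Put $R=\Lambda\setminus L$. Only finitely many non-zero terms $\Phi(Z)$ have $Z$ meeting
both $L$ and $R$. Let $V$ be their sum, and let $\tau^0$ be the dynamics of the
interaction with these terms removed. It preserves $\A_L$ and $\A_R$. By
\cite[section 5.4.1]{BR}, it is implemented by
$$
H_0=H-\pi(V),
$$
which is bounded below.

By Proposition \ref{BA}, there are operators $H_L,H_R\ge0$, affiliated with $\M_L$ and
$\M_R$, which implement $\Ad e^{itH_0}$ on these two algebras. The unitary
$e^{-itH_R}e^{-itH_L}e^{itH_0}$ commutes with both algebras, so it is a scalar. Therefore
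$$
e^{itH_0}=e^{itc}e^{itH_L}e^{itH_R}
$$
for some $c\in\R$.

Let $\B$ be the $C^*$-algebra generated by $\M_L$ and $\M_R$. We claim that $P\in\B$.
For large $\lambda$, the function $f(s,t)=(s+t+c+\lambda)^{-1}$ belongs to
$C_0([0,\infty)^2)$. It is thus a uniform limit of finite sums of products
$f_1(s)f_2(t)$ with $f_1,f_2\in C_0([0,\infty))$. The operators $H_L$ and $H_R$ commute
strongly, so
$$
(H_0+\lambda)^{-1}=f(H_L,H_R)\in\B .
$$
We also have $\pi(V)\in\B$. For large $\lambda$ the series
$$
(H+\lambda)^{-1}=\sum_{k\ge0}(H_0+\lambda)^{-1}\bigl(-\pi(V)(H_0+\lambda)^{-1}\bigr)^k
$$
converges in norm, so $(H+\lambda)^{-1}\in\B$. By \eqref{gap2}, $P$ is a continuous
function of this operator, which proves the claim.

Since $\M_R\subset\M_L'$, Proposition \ref{ELC} gives an isomorphism
$$
\B\cong\M_L\otimes_{\min}\M_R\subset B(\HH\otimes\HH),\qquad ab\mapsto a\otimes b .
$$
Let $e$ be the image of $P$. As $P$ has rank one, $exe\in\C e$ for every
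$x\in\M_L\otimes_{\min}\M_R$. By weak density, the same holds for every $x$ in the
von Neumann tensor product $\M_L\,\overline\otimes\,\M_R$. This factor therefore has a
minimal projection and is of type I. A tensor product of two factors is of
type I only if both of them are \cite[Theorem V.2.30]{Tak}.
\end{proof}

\section{The index of a cut and the range of the filling factor}

\subsection{The fractional charge of a set with finite boundary}
Let $A$ be an abelian group. By an {\em index} with values in $A$ we mean a function $p$
on the subsets of $\Lambda$ with finite boundary such that
\begin{enumerate}
\item $p(gL)=p(L)$ for all $g\in\Gamma$;
\item $p(L_1)+\dots+p(L_k)=0$ whenever $\Lambda=L_1\sqcup\dots\sqcup L_k$ and each $L_i$
has finite boundary (the $L_i$ may be empty).
\end{enumerate}

\begin{prop}\label{charge}
Let $\omega$ be a symmetric gapped ground state. Then there is an index $p$ with
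values in $\R/\Z$ such that $p(\{x\})=\omega(n_x)$ mod $\Z$ for all $x\in\Lambda$.
\end{prop}

\begin{proof}
Since $\omega$ is invariant under $\alpha_\theta$, the inequality \eqref{gap} also holds for
the interaction $\alpha_\theta(\Phi)$. It is linear in $\Phi$. After averaging over $\theta$, we
may therefore assume that every $\Phi(Z)$ is invariant under $\alpha_\theta$.

Let $U(\theta)$ be the unitary group that implements $\alpha_\theta$ and fixes $\Omega$. Let
$L$ have finite boundary. Then $\Ad U(\theta)$ restricts to a weakly continuous group of
automorphisms of $\M_L$, which is a type I factor by Theorem \ref{split}. It is
therefore implemented by a strongly continuous group
$$
U_L(\theta)=e^{i\theta N_L}\in\M_L,
$$
cf.\ \cite[Example 3.2.35]{BR}. The operator $U_L(2\pi)$ is a scalar, and we add a
constant to $N_L$ so that $U_L(2\pi)=1$. Then $N_L$ has integer spectrum, and it is
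unique up to the addition of an integer.

We next show that $\Omega$ is in the domain of $N_L$. The unitary $U_L(\theta)$
implements the automorphism $\alpha^L_\theta$ which equals $\alpha_\theta$ on $\A_L$ and is
the identity on $\A_{\Lambda\setminus L}$. In the notation of section 2,
$\alpha^L_\theta$ commutes with $\tau^0$. By irreducibility,
$U_L(\theta)^*H_0U_L(\theta)$ differs from $H_0$ by a constant. Both operators have the
same finite spectral infimum, so this constant is zero. Hence
$$
U_L(\theta)^*HU_L(\theta)=H+\pi\bigl(\alpha^L_{-\theta}(V)-V\bigr).
$$
Taking the expectation in $\Omega$ and using \eqref{gap2}, we obtain
$$
\gamma\bigl(1-|\langle\Omega,U_L(\theta)\Omega\rangle|^2\bigr)\le\omega\bigl(\alpha^L_{-\theta}(V)-V\bigr).
$$
The right hand side is a non-negative trigonometric polynomial vanishing at
$\theta=0$, so it is at most $C\theta^2$. If $(\mu_j)_{j\in\Z}$ is the spectral measure of
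$N_L$ in the vector $\Omega$, this says that
$$
\sum_{j,k}\mu_j\mu_k\,\frac{1-\cos((j-k)\theta)}{\theta^2}\le\frac C\gamma .
$$
By Fatou's lemma, $\sum_{j,k}\mu_j\mu_k(j-k)^2<\infty$. Fixing $k$ with $\mu_k>0$, we see
that $\sum_j j^2\mu_j<\infty$, as required. We may now define
$$
p(L)=\langle\Omega,N_L\Omega\rangle\mod\Z .
$$
For $L=\{x\}$ one can take $N_L=\pi(n_x)$.

Let $T_g$ be the unitary that implements $\beta_g$ and fixes $\Omega$. Then
$T_g\M_LT_g^*=\M_{gL}$, and $\beta_g$ commutes with $\alpha_\theta$. Thus $T_gN_LT_g^*$ is an
admissible choice of $N_{gL}$, which gives property (1). Given a partition as
in (2), the groups $U_{L_i}(\theta)$ commute and their product implements
$\alpha_\theta$. By irreducibility and periodicity,
$$
U_{L_1}(\theta)\cdots U_{L_k}(\theta)=e^{im\theta}U(\theta)
$$
for some $m\in\Z$. Applying this to $\Omega$ and differentiating at $\theta=0$ gives
$\sum_i\langle\Omega,N_{L_i}\Omega\rangle=m$, which is property (2).
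\end{proof}

\subsection{Counting on the tree}
The following lemma is a version for trees of the lattice homotopy argument of
\cite{PWJZ}. The comparison of vertices with edges is familiar from \cite{JV}.

\begin{lemma}\label{count}
Let $\Gamma$ be virtually free, and let $p$ be an index with values in an abelian
group. Then
$$
\sum_{x\in\Gamma\backslash\Lambda}\frac{M}{|\Gamma_x|}\,p(\{x\})=0 .
$$
\end{lemma}

\begin{proof}
Let $T$ be a tree as in section 1.4, with vertex set $T^0$ and set of oriented edges
$T^1$. Each $\Gamma_x$ fixes a vertex of $T$, so there is an equivariant map
$\rho:\Lambda\to T^0$. Its fibres are finite, since $\rho^{-1}(v)$ meets each $\Gamma$-orbit
in at most one $\Gamma_v$-orbit. It is Lipschitz, since $\Lambda$ has finitely many
orbits of edges.

For $e\in T^1$, let $o(e)$ be its origin and $\bar e$ the opposite edge. Let $L_e$ be the
preimage under $\rho$ of the component of $T\setminus e$ that does not contain
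$o(e)$. If an edge of $\Lambda$ leaves $L_e$, its endpoints are mapped to within a
bounded distance of $e$. Hence $L_e$ has finite boundary. Property (2) gives
$$
p(L_e)+p(L_{\bar e})=0,\qquad
\sum_{\rho(x)=v}p(\{x\})+\sum_{o(e)=v}p(L_e)=0 .
$$
Multiply the second relation by the integer $M/|\Gamma_v|$ and sum over
$v\in\Gamma\backslash T^0$. The $\Gamma_v$-orbit of $x$ has $|\Gamma_v|/|\Gamma_x|$ elements,
and similarly for $e$. Using property (1), we get
$$
\sum_{x\in\Gamma\backslash\Lambda}\frac M{|\Gamma_x|}\,p(\{x\})
+\sum_{e\in\Gamma\backslash T^1}\frac M{|\Gamma_e|}\,p(L_e)=0 .
$$
The edges $e$ and $\bar e$ lie in different orbits and have the same stabilizer.
The terms of the second sum therefore cancel in pairs.
\end{proof}

\subsection{Range of the filling factor}

\begin{thm}[Lieb--Schultz--Mattis theorem for virtually free groups]\label{main}
Let $\Gamma$ be a finitely generated virtually free group. Then
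$$
\Fill(\Gamma)=\frac1M\,\Z .
$$
In particular, if $\Gamma$ is free, every symmetric gapped ground state has
integer filling.
\end{thm}

\begin{proof}
Proposition \ref{charge} and Lemma \ref{count} show that $M\nu(\omega)\in\Z$.

Conversely, let $F\subset\Gamma$ be a finite subgroup and $k\in\Z$. Take $\Lambda=\Gamma$
and $\mathfrak h_x=\C^2$, with $n_x=\operatorname{diag}(0,k)$. On each coset $gF$ take the
uniform superposition of the $|F|$ basis vectors in which exactly one site is in
the second state. The product of these vectors over all cosets is a symmetric
gapped ground state of filling $k/|F|$. Fillings add under tensor products of such
systems, and the numbers $1/|F|$ generate $\frac1M\Z$.
\end{proof}

There is a parallel statement without continuous symmetry, which for
$\Gamma=\Z$ is contained in \cite{OTT}. Let $K$ be any group, and suppose that each
$\mathfrak h_x$ carries a projective unitary representation $u_x$ of $K$, with class
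$c_x\in H^2(K,U(1))$. Put $\alpha_k=\bigotimes_x\Ad u_x(k)$. In place of the condition on
$n_x$, we require that the translations commute with the $\alpha_k$.

\begin{thm}\label{proj}
Let $\Gamma$ be virtually free. If there is a gapped ground state invariant under all
$\alpha_k$ and $\beta_g$, then
$$
\sum_{x\in\Gamma\backslash\Lambda}\frac M{|\Gamma_x|}\,c_x=0\in H^2(K,U(1)).
$$
\end{thm}

\begin{proof}
Let $L$ have finite boundary. By Theorem \ref{split}, the automorphism of $\M_L$ induced
by $\alpha_k$ is implemented by a unitary $U_L(k)\in\M_L$, unique up to a phase.
Let $p(L)$ be the class of the projective representation $U_L$, so that
$p(\{x\})=c_x$. Conjugation by $T_g$ shows that $p(gL)=p(L)$. For a partition of
$\Lambda$, the product of the commuting unitaries $U_{L_i}(k)$ agrees up to phases
with the linear representation of $K$ that implements $\alpha_k$ and fixes $\Omega$.
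Hence $p$ is an index, and Lemma \ref{count} applies.
\end{proof}

\begin{examples*}
(1) The Bethe lattice of even degree $z$ is a Cayley graph of the free group of rank
$z/2$, so the filling per site is an integer. If each site carries a half-odd-integer
spin, there is no gapped ground state invariant under the translations and the
rotations by $\pi$ about the coordinate axes. For odd $z$ it is a Cayley graph of
$\Z/2*F_{(z-1)/2}$. Then $M=2$, and half filling is allowed.

(2) A finitely generated Fuchsian group which is not cocompact is a free product of
cyclic groups. If its elliptic generators have orders $m_1,\dots,m_r$, then
$$
\Fill(\Gamma)=\Z+\sum_{i=1}^r\frac1{m_i}\,\Z .
$$
For the modular group $PSL(2,\Z)$ this is $\frac16\Z$.
\end{examples*}

\section{Groups which are not virtually free}

\begin{thm}\label{converse}
Let $\Gamma$ be a finitely presented group which is not virtually free. Then
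$\Q\subset\Fill(\Gamma)$.
\end{thm}

The proof uses Kitaev's toric code \cite{Ki} with a background charge at every
vertex, as in \cite{MSF}, coupled to a conserved charge in the manner of
\cite{LBKS}. On the square lattice this mechanism is well known.

\subsection{The model}
Fix integers $a$ and $\ell\ge2$. Let $\Gamma_1=\langle S\mid\mathcal R\rangle$ be a
finitely presented one-ended subgroup of $\Gamma$, with $1\notin S$. Let $Y$ be the
2-complex with vertex set $\Lambda=\Gamma$, an edge $(x,s)$ from $x$ to $xs$ for each
$s\in S$, and a face at $x$ for each relator. Every component of $Y$ is a copy of the Cayley
complex of $\Gamma_1$, so it is simply connected and has one end.

The space $\mathfrak h_x$ has an orthonormal basis labelled by integers
$$
|m_x|\le|a|+|S|,\qquad b_{(x,s)}\in\{0,\dots,\ell-1\}\quad(s\in S),
$$
and $n_x$ is multiplication by $m_x$. Put
$\dv b(x)=\sum_s\bigl(b_{(x,s)}-b_{(xs^{-1},s)}\bigr)\in\Z$. We call $x$
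{\em satisfied} if
\begin{equation}\label{gauss}
\ell\,m_x=a+\dv b(x).
\end{equation}
Whenever $\dv b(x)\equiv-a$ mod $\ell$, exactly one permitted value of $m_x$ does this.

Let $z$ be a finitely supported 1-cycle with coefficients in $\Z/\ell$, and let $D$ be a
finite set of vertices containing the endpoints of its edges. We define a local
operator $X_z^D$ as follows. It annihilates configurations in which some vertex of $D$
is not satisfied. On the others it adds $z$ to $b$ modulo $\ell$, and resets the $m_x$,
$x\in D$, so that \eqref{gauss} still holds. One has
$$
X_z^DX_{z'}^{D'}=X_{z+z'}^{D\cup D'},\qquad (X_z^D)^*=X_{-z}^D .
$$
The edges that are changed have both endpoints in $D$, so $\sum_{x\in D}\dv b(x)$ is
unchanged. By \eqref{gauss}, $X_z^D$ conserves the total charge.

For a vertex $x$, and a face $f$ with vertex set $D(f)$, put
$$
A_x=X_0^{\{x\}},\qquad B_f=\frac1\ell\sum_{j=0}^{\ell-1}X_{j\partial f}^{D(f)} .
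$$
These are commuting projections. The Hamiltonian is
\begin{equation}\label{toric}
H_\Phi=\sum_x(1-A_x)+\sum_f(1-B_f).
\end{equation}
It has finite range, conserves charge, and is invariant under left translations.

\begin{lemma}\label{ltqo}
Every finite product $\Pi$ of the projections $A_x$ and $B_f$ is non-zero. For every local
$O$ there is such a product with $\Pi O\Pi\in\C\Pi$.
\end{lemma}

\begin{proof}
The components of $Y$ are infinite. We can therefore satisfy any finite set of
vertices, by adding flux along paths that end outside it. The projections have
non-negative matrix entries, and positive diagonal entries on such a
configuration when the set is large enough. Hence $\Pi\ne0$.

The second property is preserved when factors are added to $\Pi$, so we may assume
that $O$ is a matrix unit on finitely many sites. Let $D$ contain these sites and
their neighbours in $Y$. Then $X_0^DOX_0^D$ is either zero or of the form
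$X_z^D\varphi(b)$, where $z$ is a cycle and $\varphi$ is a function of finitely many edge
variables. Here we use that the $m_x$, $x\in D$, are functions of $b$ on the range of
$X_0^D$. Since $H_1(Y;\Z/\ell)=0$, the cycle $z$ is a finite sum of boundaries of faces.
Therefore $\Pi X_z^D=\Pi$ once $\Pi$ has enough factors.

By Fourier expansion, it remains to treat
$\varphi(b)=Z_c=\exp(2\pi i\langle c,b\rangle/\ell)$, where $c$ is a finitely supported
1-cochain with values in $\Z/\ell$. If $\langle c,\partial f\rangle\ne0$ for some face $f$,
then $B_fZ_cB_f=0$. Otherwise $c$ is a cocycle, so $c=du$ for a function $u$ on the vertices. Each
component of $Y$ has one end, so $u$ can be chosen with finite support. When the vertices in
this support are satisfied,
$$
\langle c,b\rangle=-\sum_xu(x)\dv b(x)\equiv a\sum_xu(x)\mod\ell ,
$$
and so $Z_c$ acts as a scalar.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
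By Lemma \ref{ltqo} and compactness, there is a state $\omega$ with $\omega(\Pi)=1$ for
all $\Pi$. If $\Pi O\Pi=c\Pi$, then $\omega(O)=c$. Hence $\omega$ is unique, and therefore
symmetric. The sum of the projections complementary to the factors of $\Pi$ is
at least $1-\Pi$. It follows that
\begin{align*}
\omega(O^*[H_\Phi,O])&=\sum_x\omega\bigl(O^*(1-A_x)O\bigr)+\sum_f\omega\bigl(O^*(1-B_f)O\bigr)\\
&\ge\omega(O^*O)-\omega(\Pi O^*\Pi O\Pi)=\omega(O^*O)-|\omega(O)|^2 .
\end{align*}
So $\omega$ is a gapped ground state. Translation invariance gives
$\omega(\dv b(x))=0$, and then \eqref{gauss} gives $\nu(\omega)=a/\ell$. \qed

\section{Applications to finite lattices and closed hyperbolic surfaces}

\subsection{Cayley graphs of large girth}
Let $\Gamma$ be a group with a finite generating set, and let $\phi:\Gamma\to G$ be a
homomorphism onto a finite group. Place at each point of $G$ a copy of a Hilbert space of
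dimension at most $d$, with a charge $n$ of norm at most $d$. Let $Q=\sum_{x\in G}n_x$,
and let $T_g$ be left translation. A {\em periodic Hamiltonian of type} $(d,r)$ is an
operator
$$
H=\sum_{g\in G}T_ghT_g^*,\qquad h=h^*,\quad\|h\|\le1,\quad[h,Q]=0,
$$
where $h$ acts on the image under $\phi$ of the ball of radius $r$ about the identity.

Let $E_0$ be the lowest eigenvalue of $H$, and let $0\le\eta<\gamma$. We say that $H$ has
{\em $q$ ground states, with splitting $\eta$ and gap $\gamma$}, if exactly $q$
eigenvalues lie in $[E_0,E_0+\eta]$, counted with multiplicity, and all the others are
at least $E_0+\gamma$. If $P_0$ is the corresponding spectral projection, the
filling is
$$
\nu=\frac{\Tr(P_0Q)}{q\,|G|}.
$$

\begin{thm}\label{girth}
Given positive integers $k,d,r,q$ and $\gamma,\varepsilon>0$, there is $R>1/\gamma$ with the
following property. Let $F$ be the free group on $k$ generators, and let
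$\phi:F\to G$ be a homomorphism onto a finite group which is injective on the ball of
radius $R$. If a periodic Hamiltonian of type $(d,r)$ has $q$ ground states, with
splitting $1/R$ and gap $\gamma$, then
$$
\dist(q\nu,\Z)<\varepsilon .
$$
\end{thm}

For $\nu=a/b$ in lowest terms, the choice $\varepsilon=1/b$ shows that $b$ divides $q$.

\begin{proof}
Suppose that there are counterexamples $H_j$ with $R_j\to\infty$. Passing to a
subsequence, we may assume that the on-site space and the charge are fixed, and that
$h_j\to h$. The translates of $h$ define an interaction $\Phi$ on $\Lambda=F$.

Let $W_j$ be an isometry of $\C^q$ onto the space of ground states of $H_j$. A local
$A\in\A$ can be regarded as an operator on the $j$th system for all large $j$. Along a
further subsequence, $W_j^*AW_j$ converges for every local $A$. The limit is a
unital completely positive map $\Psi:\A\to M_q(\C)$. The splitting tends to
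zero, so for local $A$ we have
\begin{equation}\label{mgap}
\Psi([H_\Phi,A])=0,\qquad
\Psi(A^*[H_\Phi,A])\ge\gamma\bigl(\Psi(A^*A)-\Psi(A)^*\Psi(A)\bigr).
\end{equation}
The ground state spaces are invariant under translations and under $e^{i\theta Q}$. By
compactness of $U(q)$, for each $\sigma=\beta_g$ or $\sigma=\alpha_\theta$ there is a unitary
$u_\sigma$ with $\Psi\circ\sigma=\Ad u_\sigma\circ\Psi$.

We claim that the range of $\Psi$ is commutative. Let $B$ and $C$ be local and
self-adjoint. Let $s$ be a generator of $F$, put $u=u_{\beta_s}$, and choose
$m_1<m_2<\cdots$ with $u^{m_i}\to1$. The averages
$$
B_N=\frac1N\sum_{i=1}^N\beta_s^{m_i}(B)
$$
satisfy $\Psi(B_N)\to\Psi(B)$. By locality, both $[C,B_N]$ and $[B_N,[H_\Phi,B_N]]$ have
norm $O(1/N)$. From \eqref{mgap} and the identity
$$
2B_N[H_\Phi,B_N]=[B_N,[H_\Phi,B_N]]+[H_\Phi,B_N^2],
$$
we obtain $\Psi(B_N^2)-\Psi(B_N)^2\to0$. The Cauchy--Schwarz inequality for
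completely positive maps gives
$$
\|\Psi(CB_N)-\Psi(C)\Psi(B_N)\|\le\|C\|\,\|\Psi(B_N^2)-\Psi(B_N)^2\|^{1/2}\to0 .
$$
Subtracting the adjoint and using $[C,B_N]\to0$, we find that
$[\Psi(C),\Psi(B)]=0$. This proves the claim.

In a suitable orthonormal basis we therefore have
$\Psi=\operatorname{diag}(\omega_1,\dots,\omega_q)$. By \eqref{mgap}, each $\omega_i$ is a
gapped ground state. Each symmetry $\sigma$ permutes these states and preserves their
multiplicities. As $U(1)$ is connected, every $\omega_i$ is invariant under $\alpha_\theta$.

The stabilizer $F_i\subset F$ of $\omega_i$ has finite index, so it is a finitely
generated free group acting on $\Lambda$ with finitely many orbits. By Theorem
\ref{main}, applied to $F_i$,
$$
\sum_{x\in F_i\backslash F}\omega_i(n_x)\in\Z .
$$
This number is the sum of $\omega'(n_1)$ over the states $\omega'$ in the $F$-orbit of $\omega_i$.
Summing over the orbits, with their multiplicities, gives $\Tr\Psi(n_1)\in\Z$. But
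$q\nu_j=\Tr(W_j^*n_1W_j)$ converges to $\Tr\Psi(n_1)$, which is a contradiction.
\end{proof}

\subsection{Closed hyperbolic lattices}
Let $\Gamma$ be the fundamental group of a closed orientable surface of genus at least two. A
finite quotient $G$ of $\Gamma$ labels the unit cells of a closed hyperbolic lattice.

\begin{cor}\label{surface}
There are surjections $\Gamma\to G_j=SL(2,\mathbb F_{p_j})$, injective on the ball of
radius $j$, with the following property. Fix $d,r,q$ and $\gamma$. For all large $j$, let $H_j$ be a
periodic Hamiltonian of type $(d,r)$ on $G_j$ which has $q$ ground states, with splitting
$1/\log|G_j|$ and gap $\gamma$. Then
$$
\dist(q\nu_j,\Z)\to0 .
$$
\end{cor}

\begin{proof}
The group $\Gamma$ is fully residually free \cite{Ba1}, \cite{Ba2}. So for each $j$ there is a
homomorphism $\psi_j$ from $\Gamma$ onto a free group $F_{k_j}$, with $k_j\ge2$, which is
injective on the ball of radius $j$. Let $r_j$ be the radius of a ball in
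$F_{k_j}$ that contains the image of this ball. Choose $R_j\ge r_j$ so that Theorem
\ref{girth} holds for $k=k_j$, $d=j$, $r=r_j$, $\gamma=\varepsilon=1/j$ and all $q\le j$.

Embed $F_{k_j}$ in $SL(2,\Z)$ as a subgroup of finite index. The group
$SL(2,\mathbb F_p)$ is generated by elements of order $p$, so it has no proper subgroup
of index less than $p$. Hence for every large prime $p$, reduction modulo $p$ maps
$F_{k_j}$ onto $SL(2,\mathbb F_p)$. For large $p$ it is also injective on the ball of radius
$R_j$. Choose such a prime $p_j$ with $\log|G_j|\ge R_j$. For $j\ge\max(d,r,q,1/\gamma)$, the
operator $H_j$ is a periodic Hamiltonian of type $(j,r_j)$ with respect to
$F_{k_j}\to G_j$. Theorem \ref{girth} then gives $\dist(q\nu_j,\Z)<1/j$.
\end{proof}

The groups $G_j$ are perfect when $p_j\ge5$. There is then no non-trivial translation invariant
flux to thread, and the momentum count of \cite{SM} imposes no condition.

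\subsection{The role of the hypotheses}

\begin{rems*}
(1) The gap in Theorem \ref{girth} must be a gap in the whole Hilbert space. Consider
the spin-$\frac12$ Heisenberg ferromagnet on a finite connected graph. In each sector of fixed
charge it has a unique ground state. By \cite{CLR}, the gap in that sector is at
least a constant multiple of the spectral gap of the graph. On expander Cayley graphs of
large girth, this gives unique ground states with a uniform gap within the sector, at
any filling. Thus no proof that uses only trial states of the same charge can
succeed.

(2) Theorem \ref{girth} fails for some groups in place of $F$. Consider the model
\eqref{toric}, with $\Gamma_1=\Gamma$, on a quotient $G=\Gamma/\Gamma'$ such that $\ell$ divides
$|G|$. Its ground states correspond to the solutions of $\dv b\equiv-a$ modulo
boundaries. Their number is $|H_1(\Gamma';\Z/\ell)|$, the gap is at least $1$, and the filling
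is $a/\ell$. For a surface group this degeneracy is $\ell^{2h}$, where $h$ is the genus of the
cover. Now take $\Gamma=SL(3,\Z)$, and let $\Gamma'$ be the principal congruence subgroup of
prime level $p\equiv1$ mod $\ell$. Then $H_1(\Gamma';\Z)\cong(\Z/p)^8$ by \cite{LS}, so the
ground state is unique. Every rational filling occurs in this way.

(3) Theorem \ref{girth} is proved by compactness, and gives no explicit value of
$R$. The same is true of the primes in Corollary \ref{surface}. On a general closed
hyperbolic lattice, the relevant cuts have lengths tending to infinity, and Theorem
\ref{split} does not apply to them. By Theorem \ref{converse}, a proof in that case must use
more than the gap condition \eqref{gap} for the limiting state on the hyperbolic plane.
\end{rems*}

\begin{thebibliography}{PWJZ}

\bibitem[Ab]{Ab} N. Abrahamsen, {\em A polynomial-time algorithm for ground states of spin trees}, arXiv:1907.04862.

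\bibitem[AL]{AL} I. Affleck and E. H. Lieb, {\em A proof of part of Haldane's conjecture on spin chains}, Lett. Math. Phys. {\bf 12} (1986), 57--69.

\bibitem[BBDF]{BBDF} S. Bachmann, A. Bols, W. De Roeck and M. Fraas, {\em A many-body index for quantum charge transport}, Comm. Math. Phys. {\bf 375} (2020), 1249--1272.

\bibitem[Ba1]{Ba1} G. Baumslag, {\em On generalised free products}, Math. Z. {\bf 78} (1962), 423--438.

\bibitem[Ba2]{Ba2} B. Baumslag, {\em Residually free groups}, Proc. London Math. Soc. {\bf 17} (1967), 402--418.

\bibitem[BR]{BR} O. Bratteli and D. W. Robinson, {\em Operator algebras and quantum statistical mechanics 1, 2}, second edition, Springer, 1987, 1997.

\bibitem[BS]{BS} J. Br\"uning and T. Sunada, {\em On the spectrum of periodic elliptic operators}, Nagoya Math. J. {\bf 126} (1992), 159--171.

\bibitem[CLR]{CLR} P. Caputo, T. M. Liggett and T. Richthammer, {\em Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. {\bf 23} (2010), 831--851.

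\bibitem[Co]{Co} A. Connes, {\em Classification of injective factors}, Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[Du]{Du} M. J. Dunwoody, {\em The accessibility of finitely presented groups}, Invent. Math. {\bf 81} (1985), 449--457.

\bibitem[EL]{EL} E. G. Effros and E. C. Lance, {\em Tensor products of operator algebras}, Adv. Math. {\bf 25} (1977), 1--34.

\bibitem[Ha1]{Ha1} M. B. Hastings, {\em Lieb--Schultz--Mattis in higher dimensions}, Phys. Rev. B {\bf 69} (2004), 104431.

\bibitem[Ha2]{Ha2} M. B. Hastings, {\em An area law for one-dimensional quantum systems}, J. Stat. Mech. (2007), P08024.

\bibitem[JV]{JV} P. Julg and A. Valette, {\em $K$-theoretic amenability for $SL_2(\Q_p)$, and the action on the associated tree}, J. Funct. Anal. {\bf 58} (1984), 194--215.

\bibitem[KPS]{KPS} A. Karrass, A. Pietrowski and D. Solitar, {\em Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. {\bf 16} (1973), 458--466.

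\bibitem[Ki]{Ki} A. Kitaev, {\em Fault-tolerant quantum computation by anyons}, Ann. Physics {\bf 303} (2003), 2--30.

\bibitem[LPS]{LPS} C. R. Laumann, S. A. Parameswaran and S. L. Sondhi, {\em There are no Goldstone bosons on the Bethe lattice}, arXiv:0906.5098.

\bibitem[LS]{LS} R. Lee and R. H. Szczarba, {\em On the homology and cohomology of congruence subgroups}, Invent. Math. {\bf 33} (1976), 15--53.

\bibitem[LBKS]{LBKS} M. Levin, F. J. Burnell, M. Koch-Janusz and A. Stern, {\em Exactly soluble models for fractional topological insulators in two and three dimensions}, Phys. Rev. B {\bf 84} (2011), 235145.

\bibitem[LSM]{LSM} E. Lieb, T. Schultz and D. Mattis, {\em Two soluble models of an antiferromagnetic chain}, Ann. Physics {\bf 16} (1961), 407--466.

\bibitem[Ma]{Ma} T. Matsui, {\em Boundedness of entanglement entropy and split property of quantum spin chains}, Rev. Math. Phys. {\bf 25} (2013), 1350017.

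\bibitem[MSF]{MSF} R. Moessner, S. L. Sondhi and E. Fradkin, {\em Short-ranged resonating valence bond physics, quantum dimer models, and Ising gauge theories}, Phys. Rev. B {\bf 65} (2001), 024504.

\bibitem[NS]{NS} B. Nachtergaele and R. Sims, {\em A multi-dimensional Lieb--Schultz--Mattis theorem}, Comm. Math. Phys. {\bf 276} (2007), 437--472.

\bibitem[OTT]{OTT} Y. Ogata, Y. Tachikawa and H. Tasaki, {\em General Lieb--Schultz--Mattis type theorems for quantum spin chains}, Comm. Math. Phys. {\bf 385} (2021), 79--99.

\bibitem[OT]{OT} Y. Ogata and H. Tasaki, {\em Lieb--Schultz--Mattis type theorems for quantum spin chains without continuous symmetry}, Comm. Math. Phys. {\bf 372} (2019), 951--962.

\bibitem[Os]{Os} M. Oshikawa, {\em Commensurability, excitation gap, and topology in quantum many-particle systems on a periodic lattice}, Phys. Rev. Lett. {\bf 84} (2000), 1535--1538.

\bibitem[OYA]{OYA} M. Oshikawa, M. Yamanaka and I. Affleck, {\em Magnetization plateaus in spin chains: ``Haldane gap'' for half-integer spins}, Phys. Rev. Lett. {\bf 78} (1997), 1984--1987.

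\bibitem[PV]{PV} M. Pimsner and D. Voiculescu, {\em $K$-groups of reduced crossed products by free groups}, J. Operator Theory {\bf 8} (1982), 131--156.

\bibitem[PWJZ]{PWJZ} H. C. Po, H. Watanabe, C.-M. Jian and M. P. Zaletel, {\em Lattice homotopy constraints on phases of quantum magnets}, Phys. Rev. Lett. {\bf 119} (2017), 127202.

\bibitem[SM]{SM} G. Shankar and J. Maciejko, {\em Lieb--Schultz--Mattis constraints for hyperbolic lattices}, arXiv:2605.15974.

\bibitem[St]{St} J. Stallings, {\em Group theory and three-dimensional manifolds}, Yale University Press, 1971.

\bibitem[Tak]{Tak} M. Takesaki, {\em Theory of operator algebras I}, Springer, 1979.

\bibitem[Ta]{Ta} H. Tasaki, {\em The Lieb--Schultz--Mattis theorem: a topological point of view}, in: The physics and mathematics of Elliott Lieb, vol.~2, EMS Press, 2022, 405--446.

\end{thebibliography}

\end{document}
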